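\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newenvironment{statement}[1]
 {\par\medskip\noindent\textbf{#1}\par\nobreak\noindent\itshape\ignorespaces}
 {\par\medskip}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{Spectral stability and instability of the Coulomb-Dirac Hamiltonian
with anomalous magnetic moment for all coupling constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the behaviour of the Coulomb-Dirac operator with anomalous magnetic
moment $H_a$ as $a\to0$, for every angular momentum $\kappa$ and every attractive
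coupling constant $c$. At the exceptional couplings left open by Kalf and Schmidt,
spectral stability fails: for integer $\kappa$ there is exactly one additional
eigenvalue, and it tends to $1/(2\kappa)$. For all other $|c|\le|\kappa|$, the
critical value included, we prove norm resolvent convergence and convergence of all
eigenvalues, uniformly in the eigenvalue number, with rates which are sharp for
integer $\kappa$. For $|c|>|\kappa|$ the operator asymptotically runs through all
self-adjoint realisations of $H_0$, periodically in $\log|a|$. The
three-dimensional operator with finitely many nuclei has a norm resolvent limit if
and only if no coupling constant exceeds $1$ in modulus.
\end{abstract}

\section{Introduction}

Following Pauli \cite{P}, the anomalous magnetic moment of the electron is described
by a term in the Dirac equation which contains the field strength. For an
electrostatic potential $V$ the Hamiltonian in $L^2(\R^3)^4$ is, in natural units,
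\[
 \HH_\mu=-i\alpha\cdot\nabla+\beta+V-i\mu\,\beta\alpha\cdot\nabla V\qquad(\mu>0).
\]
If $V=c/|x|$, it is an orthogonal sum of copies of the operators
\[
 H_a=-i\sigma_2\frac{d}{dr}+\sigma_3+\Big(\frac\kappa r+\frac a{r^2}\Big)\sigma_1+\frac cr
\]
in $L^2((0,\infty))^2$, with $a=\mu c$ and $\kappa\in\Z\setminus\{0\}$ \cite{Th}.
We take $a,c<0$, and we allow any real $\kappa\ne0$.

The operator $H_a$ is essentially self-adjoint on $C_0^\infty((0,\infty))^2$ for all
$c$, and its essential spectrum is $\R\setminus(-1,1)$ \cite{B1,B2,GST}. To describe
the realisations of $H_0$, we put
\[
 g=|c|,\quad \gamma=\sqrt{\kappa^2-c^2},\quad
 A=\begin{pmatrix}-\kappa&g\\-g&\kappa\end{pmatrix},\quad
 e_\pm=\begin{pmatrix}1\\(\kappa\pm\gamma)/g\end{pmatrix},
\]
where either $\gamma\ge0$, or $\gamma=i\tau$ with $\tau>0$. Then
$Ae_\pm=\pm\gamma e_\pm$. Let $[y,f]=y_1f_2-y_2f_1$. For $\gamma\ge\frac12$ the
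operator $H_0$ is essentially self-adjoint. For $\re\gamma<\frac12$ its self-adjoint
realisations $H_0^\xi$, $\xi\in\R^2\setminus\{0\}$, are given by the boundary
conditions $\lim_{r\to0}[r^A\xi,f(r)]=0$ (cf.\ \cite{W,DR}). If $0\le\gamma<\frac12$,
we write $H_0$ for the distinguished realisation $H_0^{e_+}$. We parametrise the gap
$(-1,1)$ by
\begin{equation}\label{nu}
 \lambda=\nu/N,\qquad N=\sqrt{\nu^2+c^2}\qquad(\nu\in\R).
\end{equation}
By Sommerfeld's formula the eigenvalues $\lambda_j$ of $H_0$ then correspond to
$\nu=j+\gamma$, where $j\in\N_0$ if $\kappa<0$, and $j\in\N=\{1,2,\dots\}$ if
$\kappa>0$.

One speaks of spectral stability if each $\lambda_j$ attracts exactly one eigenvalue
of $H_a$ as $a\to0$, and no other point of the gap attracts any. Behncke \cite{B2}
proved this under restrictions on $c$, and conjectured that $\kappa^2>c^2+\frac52$
suffices when $\kappa>0$. Kalf and Schmidt \cite{KS} obtained stability for all
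$|c|<|\kappa|$, apart from certain exceptional values which occur for positive
$\kappa$. Schmidt \cite{S} identified these as $c=-\sqrt{2\kappa n-n^2}$, $n\in\N$,
$n<\kappa$. Both papers leave open whether stability holds at the exceptional values.
Recently Ling \cite{L} and Almeida \cite{A} observed numerically that for $\kappa=2$
a level passes through zero near the exceptional value $-\sqrt3$. For $|c|>|\kappa|$,
Almeida \cite{A} also derived, by matching leading terms, a condition for a level to
reach $-1$, and noted its periodicity in $\log|a|$.

\smallskip
In this paper we settle the question of stability for all $\kappa$ and $c$. We call
$c$ \emph{exceptional} if $\gamma\ge0$ and $\kappa-\gamma\in\N$. These are Schmidt's
values, together with the end-point $c=-\kappa$ if $\kappa\in\N$. Throughout,
$\eps=|a|$ and $L=\log(1/\eps)$. Our rates of convergence are
\[
 \omega_t=\begin{cases}
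 \eps&(t>\frac12),\\ \eps L&(t=\frac12),\\ \eps^{2t}&(0<t<\frac12),\\ 1/L&(t=0),
 \end{cases}
 \qquad
 \Omega_t=\begin{cases}\omega_t&(t\ne\frac12),\\ \eps L^2&(t=\frac12).\end{cases}
\]
We set $d(H,H')=\|(H-i)^{-1}-(H'-i)^{-1}\|$, and $X\asymp Y$ means that $X/Y$ lies
between two positive constants. By $\lambda_j(a)$ we denote \emph{all} the eigenvalues
of $H_a$ in $(-1,1)$, in increasing order and starting with the index indicated in each
statement. The corresponding parameters \eqref{nu} are $\nu_j(a)$. All estimates refer
to the limit $a\to0$ with $\kappa$ and $c$ fixed.

\begin{statement}{Theorem 1.1 (Uniform stability up to the critical coupling)}
Let $|c|\le|\kappa|$, and let $c$ not be exceptional.

\noindent a) With the same range of $j$ as for $H_0$,
$\sup_j|\nu_j(a)-j-\gamma|=O(\omega_\gamma)$. In particular,
$|\lambda_j(a)-\lambda_j|\le C\omega_\gamma(1+j)^{-3}$ for all $j$ simultaneously.

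\noindent b) Fix $j$. If $\gamma>\frac12$, then
\[
 \lambda_j(a)-\lambda_j
 =\frac{2(2\kappa\lambda_j-1)(1-\lambda_j^2)^{3/2}}{\gamma(4\gamma^2-1)}\,a+o(a).
\]
If $\gamma\le\frac12$, let $f_j\sim b_jr^\gamma e_+$ $(r\to0)$ be the real normalised
eigenfunction of $H_0$. Then
$\lambda_j(a)-\lambda_j=(b_j^2\Lambda_\gamma+o(1))\,\omega_\gamma$, where
$\Lambda_0=1/g$, $\Lambda_{1/2}=-(2\kappa+1)/g$ and
\[
 \Lambda_\gamma=\frac{4^\gamma\,\Gamma(1-2\gamma)\,\Gamma(\gamma-\kappa)}
 {g\,\Gamma(2\gamma)\,\Gamma(-\gamma-\kappa)}\qquad(0<\gamma<\tfrac12).
\]

\noindent c) $d(H_a,H_0)=O(\Omega_\gamma)$. If $\gamma\ge\frac12$ or
$\kappa+\gamma\notin\N$, and hence for all integer $\kappa$, we have
$d(H_a,H_0)\asymp\Omega_\gamma$.
\end{statement}

\begin{statement}{Theorem 1.2 (The exceptional couplings)}
Let $c$ be exceptional.

\noindent a) If $\gamma\ge\frac12$, then $H_a$ has exactly one additional eigenvalue.
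Counting from $j=0$,
\[
 \lambda_0(a)=\frac1{2\kappa}+O(\omega_{\gamma-1/2}),\qquad
 \sup_{j\ge1}|\nu_j(a)-j-\gamma|=O(\omega_{\gamma-1/2}),
\]
and $1/(2\kappa)$ lies below all eigenvalues of $H_0$ in the gap.

\noindent b) If $\gamma>\frac12$, there is an explicit function
$\Phi\in L^2((0,\infty))^2$, given in \eqref{Phi}, with the following property. Let
$P_a$ be the orthogonal projection onto the span of $\Phi(\cdot/\eps)$. Then for
$s\in\R$ and every continuous function $w$ on $\R$ vanishing at infinity,
\[
 \big\|w(H_a+s\eps/r)-w(H_0)-w(\lambda^s)P_a\big\|\to0,\qquad
 \lambda^s:=\frac1{2\kappa}+\frac{4\gamma^2-1}{4\kappa}\,s.
\]

\noindent c) If $\gamma<\frac12$, then $d(H_a,H_0^{e_-})\asymp\eps^{1/2-\gamma}$ and,
counting from $j=1$, $\sup_j|\nu_j(a)-j+\gamma|=O(\omega_{1/2-\gamma})$.
\end{statement}

Thus for $|c|\le|\kappa|$, \emph{spectral stability holds if and only if $c$ is not one
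of Schmidt's values}; note that $e_-=e_+$ when $\gamma=0$. For integer $\kappa$, parts
a) and b) cover all of these values. The example $\kappa=3$, $c=-\sqrt5$ disproves
Behncke's conjecture. By part b), the additional eigenfunction collapses to the origin,
and the additional eigenvalue crosses the whole gap while the coupling constant changes
by $O(\eps)$. For $\kappa=2$, $c=-\sqrt3$, we have $\lambda^s=0$ at $s=-\frac23$. With
the physical value $\mu\approx0.00058$, the coupling $\sqrt3(1+\frac23\mu)$ corresponds
to the nuclear charge number $237.445$, which is the value computed numerically in
\cite{A}.

\begin{statement}{Theorem 1.3 (Overcritical coupling)}
Let $|c|>|\kappa|$, $\tau=\sqrt{c^2-\kappa^2}$.

\noindent a) We have $d(H_a,H_0^{\xi_a})\asymp\eps^{1/2}$, where
$\xi_a=\re\big((2\eps)^{-i\tau}\Gamma(2i\tau)\Gamma(i\tau-\kappa)^{-1}e_+\big)$.
Hence every self-adjoint realisation of $H_0$ is the norm resolvent limit of $H_a$
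along a geometric sequence of values of $a$ with ratio $e^{-\pi/\tau}$.

\noindent b) Let $\Xi(\nu)$ be a continuous argument of
\[
 \frac{\Gamma(2i\tau)^2\,(N-\nu+\kappa+i\tau)}
 {\Gamma(i\tau-\kappa)\,\Gamma(1+i\tau-\nu)}\Big(\frac N{4g}\Big)^{i\tau}.
\]
Then $\Xi$ increases strictly from a finite limit at $-\infty$ to $+\infty$. There is a
continuous function $E_a$ on $\R$ with $\sup|E_a|=O(\eps L)$ such that the eigenvalues
of $H_a$ in $(-1,1)$ correspond exactly to the solutions of
\[
 \Xi(\nu)+E_a(\nu)=\tau\log\eps+k\pi\qquad(k\in\Z),
\]
and there is at most one solution for each $k$.
\end{statement}

Letting $\nu\to-\infty$ and dropping $E_a$, one recovers the condition of \cite{A}. We
do not claim that the eigenvalue errors in Theorems 1.2 and 1.3 are optimal.

\begin{statement}{Theorem 1.4 (The three-dimensional operator)}
Let $V=V_0+\sum_{k=1}^nc_k/|x-x_k|$, with distinct points $x_k$, constants $c_k<0$ and
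a real bounded Lipschitz function $V_0$. Then $\HH_\mu$ converges in the norm resolvent
sense as $\mu\to0$ if and only if $\max|c_k|\le1$. In this case the limit is the
realisation $\HH_0$ which is distinguished at each nucleus, and
$d(\HH_\mu,\HH_0)\asymp\Omega_\gamma$, with $\eps=\mu$ and
$\gamma=\sqrt{1-\max c_k^2}$.
\end{statement}

As in \cite{KS}, we rescale $r=\eps\ro$, first omit the mass and the spectral
parameter, and finally compare Pr\"ufer angles at a fixed radius. The simplified
equation is solved by Whittaker functions, as noticed by Almeida and Auto-Neto
\cite{AA,A}. At an exceptional coupling with $\gamma>\frac12$ it has a
square-integrable solution $\Phi$. The omitted mass term moves the energy of this state
from $0$ to the expectation value of $\sigma_3$, and a virial identity shows that this
value is $1/(2\kappa)$ (Section 2). Zero-energy states play a comparable part in the
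approximation of point interactions by scaled potentials \cite{AGHH}.

In Section 3 we restore the omitted terms by means of a Volterra equation and prove the
statements on eigenvalues. Their uniformity in $j$ rests on two estimates which hold up
to the edges of the gap and are proved in the Appendix. The statements on resolvents
are derived in Section 4 from inequalities of Hardy type.

\section{The simplified equation}

Let $J=-i\sigma_2$ and $D_a=H_a-\sigma_3$. In the variable $\ro=r/\eps$, the equation
$D_ay=0$ becomes $D_{-1}y=0$, that is,
\begin{equation}\label{simple}
 y'=(\ro^{-1}A+\ro^{-2}\sigma_3)\,y.
\end{equation}
The solutions of $D_0y=0$ are the functions $r^A\xi$. We shall often use Lagrange's
identity in the form
\begin{equation}\label{lagr}
 [y,f]'=(H_0y)^Tf-y^TH_af+ar^{-2}\,y^T\sigma_1f,
\end{equation}
which also holds with $D$ in place of $H$. If $y,\tilde y$ solve $D_ay=0$ and
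$[y,\tilde y]=1$, then
\begin{equation}\label{voc}
 f=[f,\tilde y]\,y+[y,f]\,\tilde y,\qquad
 [f,\tilde y]'=\tilde y^TD_af,\qquad [y,f]'=-y^TD_af.
\end{equation}
Constants $C$ may depend on $\kappa$ and $c$, but not on $a$ or the spectral parameter.

Let $T(\ro,\ro')$ be the transfer matrix of \eqref{simple} from $\ro'$ to $\ro$, and set
\[
 \ell(\ro)=\ro^{-\kappa}e^{1-1/\ro}\quad(\ro\le1),\qquad
 \ell(\ro)=\ro^{\re\gamma}\quad(\ro\ge1).
\]
Since $\ro^{-\re\gamma}\ell(\ro)$ is increasing near $0$, we have
\begin{equation}\label{ell}
 \ell(\ro)\le C\ro^{\re\gamma},\qquad
 \ell(\ro')/\ell(\ro)\le C(\ro'/\ro)^{\re\gamma}\qquad(0<\ro'\le\ro).
\end{equation}

\begin{statement}{Lemma 2.1 (The growth of solutions)}
For $0<\ro'\le\ro$ we have $\|T(\ro,\ro')\|=\|T(\ro',\ro)\|\le C\ell(\ro)/\ell(\ro')$,
with an additional factor $1+\log(\ro/\ro')$ on the right if $\gamma=0$.
\end{statement}

\begin{pf}
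The two norms agree because $\det T=1$. The symmetric part of the coefficient matrix in
\eqref{simple} is $(\ro^{-2}-\kappa/\ro)\sigma_3$. So
$(\log|y|)'\le|\ro^{-2}-\kappa/\ro|$, and the right-hand side equals $(\log\ell)'$ near
$0$. This gives the bound for $\ro\le1$. For $\ro'\ge1$, apply Gronwall's inequality to
\[
 y(\ro)=(\ro/\ro')^Ay(\ro')+\int_{\ro'}^\ro(\ro/t)^A\sigma_3\,y(t)\,t^{-2}\,dt,
\]
using that for $x\ge1$, $\|x^A\|\le Cx^{\re\gamma}$ if $\gamma\ne0$, and
$x^A=1+A\log x$ if $\gamma=0$. In the remaining case write
$T(\ro,\ro')=T(\ro,1)T(1,\ro')$.
\end{pf}

Let $Y_k(x)=x^{-1/2}W_{k+1/2,\gamma}(x)$, where $W$ is Whittaker's function. We need the
following facts (\cite{O} \S\S13.14, 13.15, 13.18). The function $Y_k(x)$ is even and
entire in $\gamma$, we have $Y_k(x)\sim x^ke^{-x/2}$ as $x\to\infty$, and
\begin{equation}\label{rec}
 xY_k'=(k-\tfrac x2)Y_k+(k^2-\gamma^2)Y_{k-1},\qquad
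 xY_{k-1}'=(\tfrac x2-k)Y_{k-1}-Y_k.
\end{equation}
If $2\gamma\notin\Z$, then, with power series in the brackets,
\begin{equation}\label{conn}
 Y_k(x)=\sum_\pm\frac{\Gamma(\pm2\gamma)}{\Gamma(\pm\gamma-k)}\,x^{\mp\gamma}\,(1+O(x)).
\end{equation}
As $x\to0$, $x^\gamma Y_k(x)\to\Gamma(2\gamma)/\Gamma(\gamma-k)$ for all $\gamma>0$,
and $Y_k(x)=-(\log x)/\Gamma(-k)+O(1)$ for $\gamma=0$. If $\gamma\ge0$ and
$k-\gamma\in\N_0$, then $x^{-\gamma}e^{x/2}Y_k(x)$ is a multiple of a Laguerre
polynomial and does not vanish at $0$. We define
\begin{equation}\label{Phi}
 \Phi(\ro)=\begin{pmatrix}Y_\kappa(2/\ro)\\ c\,Y_{\kappa-1}(2/\ro)\end{pmatrix},\qquad
 B_\pm=\frac{2^{\mp\gamma}\,\Gamma(\pm2\gamma)}{\Gamma(\pm\gamma-\kappa)}.
\end{equation}

\begin{statement}{Lemma 2.2 (The solution which decays at $0$)}
a) $\Phi$ is a real solution of \eqref{simple}, and $\Phi_2/\Phi_1=O(\ro)$ as $\ro\to0$.
If $\gamma>0$, then $\ro^{-\gamma}\Phi(\ro)\to B_+e_+$ as $\ro\to\infty$.

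\noindent b) If $\re\gamma<\frac12$, then $\Phi(\ro)=(1+O(1/\ro))\,\ro^A\xi$ as
$\ro\to\infty$, with some $\xi\in\R^2\setminus\{0\}$. Here $\xi=B_+e_++B_-e_-$ if
$\gamma\ne0$, and $A\xi=e_+/\Gamma(-\kappa)$ if $\gamma=0$. If $c$ is exceptional, $\xi$
is a multiple of $e_-$.

\noindent c) On $(0,\infty)$ we have $|\Phi|\asymp(1+\ro)^{-2\gamma}\ell$ if $c$ is
exceptional, $|\Phi|\asymp\ell\log(2+\ro)$ if $\gamma=0$ and $c$ is not exceptional,
and $|\Phi|\asymp\ell$ otherwise.
\end{statement}

\begin{pf}
With $x=2/\ro$ and $k=\kappa$, the relations \eqref{rec} are equation \eqref{simple}
for $\Phi$. The point $\ro=\infty$ is a regular singularity. By the method of Frobenius,
$\ro^{-\gamma}y$ tends to a multiple of $e_+$ for every solution $y$ if $\gamma>0$, and
there is a fundamental matrix $(1+O(1/\ro))\ro^A$ if $\re\gamma<\frac12$. The
coefficients are read off from the first component $Y_\kappa$; for $\gamma=0$ we use
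that $e_+$ spans both the kernel and the range of $A$. As $\kappa\ne\gamma$, the number
$1/\Gamma(\gamma-\kappa)$ vanishes exactly for exceptional $c$. The remaining assertions
follow from the behaviour of $Y_k$ at $\infty$ and, for exceptional $c$, from the
Laguerre form of $Y_\kappa$ and $Y_{\kappa-1}$.
\end{pf}

From now on $\xi$ denotes the vector of Lemma 2.2 b).

\begin{statement}{Lemma 2.3 (The virial identity)}
For $\ro>0$,
\begin{equation}\label{virial}
 \int_0^\ro\Phi^T(1-2\kappa\sigma_3)\Phi
 =\ro\,|\Phi(\ro)|^2+\frac2g\,\Phi_1(\ro)\Phi_2(\ro)=O(\ro\,|\Phi(\ro)|^2).
\end{equation}
If $c$ is exceptional and $\gamma>\frac12$, then $\Phi\in L^2$ and
$\langle\Phi,(\sigma_3+s/\ro)\Phi\rangle=\lambda^s\|\Phi\|^2$.
\end{statement}

\begin{pf}
Write $\Phi=(u,v)^T$. By \eqref{simple},
\begin{gather*}
 (uv)'=-\frac g\ro(u^2-v^2),\qquad
 (u^2+v^2)'=2\Big(\frac1{\ro^2}-\frac\kappa\ro\Big)(u^2-v^2),\\
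 (u^2-v^2)'=2\Big(\frac1{\ro^2}-\frac\kappa\ro\Big)(u^2+v^2)+\frac{4g}\ro\,uv.
\end{gather*}
The first two equations and Lemma 2.2 a) give \eqref{virial}. If $c$ is exceptional and
$\gamma>\frac12$, then $\ro|\Phi|^2\to0$ at $\infty$, so
$\int(u^2-v^2)=\|\Phi\|^2/(2\kappa)$. Multiplying the first and the third equation by
$\ro$ and integrating, we obtain $\int uv=g\|\Phi\|^2/(2\kappa)$ and
\[
 2\int\frac{|\Phi|^2}\ro=\Big(2\kappa-\frac1{2\kappa}-\frac{2g^2}\kappa\Big)\|\Phi\|^2
 =\frac{4\gamma^2-1}{2\kappa}\,\|\Phi\|^2,
\]
as claimed.
\end{pf}

For $\gamma\ge\frac12$ we also fix a real solution $\Psi$ of \eqref{simple} with
$[\Phi,\Psi]=1$. If $c$ is not exceptional, we take the Frobenius solution which is
$O(\ro^{-\gamma})$ at $\infty$. If $c$ is exceptional, we take any; then
$\ro^{-\gamma}\Psi\to B'e_+$ with $B'\ne0$. In both cases Lemmas 2.1 and 2.2 give
\begin{equation}\label{prod}
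 |\Phi(\ro)|\,|\Psi(\ro)|\le C\qquad(\ro>0).
\end{equation}

\section{The eigenvalues of the original equation for $a\to0$}

We distinguish three cases:
\begin{itemize}
\item[(I)] $\gamma\ge0$ and $c$ is not exceptional;
\item[(II)] $c$ is exceptional and $\gamma\ge\frac12$;
\item[(III)] $c$ is exceptional and $\gamma<\frac12$, or $\gamma=i\tau$.
\end{itemize}
Put $\xi_*=e_+$ in cases I and II, and $\xi_*=\eps^{-A}\xi$ in case III. Let
$\chi(r)=r^A\xi_*$. Let $H_*=H_0$ in cases I and II, and $H_*=H_0^{\xi_*}$ in case III.
By Lemma 2.2 b), this is the realisation which appears in the respective theorem. In
case III we have $|\chi(r)|\asymp(r/\eps)^{-\re\gamma}$.

Let $\ph_\pm(r,\lambda)=r^{\pm\gamma}(e_\pm+O(r))$ be the Frobenius solutions of
$H_0y=\lambda y$; the second is defined if $2\gamma\notin\N$. Let $\ph_*$ be the same
linear combination of $\ph_\pm$ as $\xi_*$ is of $e_\pm$. It satisfies the boundary
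condition of $H_*$, and $|\ph_*-\chi|\le Cr|\chi|$ for bounded $r$ and $\lambda$.

For $\lambda\in(-1,1)$, let $\ph_a$ $(a<0)$ and $\psi_a$ $(a\le0)$ be non-trivial real
solutions of $H_ay=\lambda y$ which are square integrable at $0$ and at $\infty$,
respectively. Given $R>0$, let $\thet_a$, $\thet_*$ and $\eta_a$ be the polar angles
of $\ph_a(R)$, $\ph_*(R)$ and $\psi_a(R)$. They are determined mod $\pi$ and are chosen
continuous in $\lambda$. We recall from oscillation theory (cf.\ \cite{W}) that
\begin{equation}\label{mono}
 \partial_\lambda\thet_a=-\frac{\int_0^R|\ph_a|^2}{|\ph_a(R)|^2},\qquad
 \partial_\lambda\eta_a=\frac{\int_R^\infty|\psi_a|^2}{|\psi_a(R)|^2},
\end{equation}
and likewise for $\thet_*$. Hence $\Theta_a=\eta_a-\thet_a$ and
$\Theta_*=\eta_0-\thet_*$ are strictly increasing. They take values in $\pi\Z$ exactly
at the eigenvalues of $H_a$ and of $H_*$, respectively.

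The next two lemmas are proved in the Appendix. The first of them fixes $R$.

\begin{statement}{Lemma 3.1 (A uniform bound at $\infty$)}
There is $R\ge1$ such that $\int_R^\infty|\psi_a|^2r^{-2}\,dr\le C|\psi_a(R)|^2$ for all
$a\in[-1,0]$ and $\lambda\in(-1,1)$.
\end{statement}

\noindent
By \eqref{lagr} and the Schwarz inequality it follows that, uniformly on $(-1,1)$,
\begin{equation}\label{tail}
 [\psi_0,\psi_a](R)=-a\int_R^\infty\psi_0^T\sigma_1\psi_a\,\frac{dr}{r^2},\qquad
 |\sin(\eta_a-\eta_0)|\le C\eps.
\end{equation}

\begin{statement}{Lemma 3.2 (The unperturbed phase)}
a) Let $\gamma\ge0$. The set $\Sigma$ of the parameters $\nu$ of the eigenvalues of
$H_*$ is Sommerfeld's set $\{j+\gamma\}$ in cases I and II, and
$\{j-\gamma: j\in\N\}$ in case III. Moreover,
\[
 |\sin\Theta_*|\ge C^{-1}\min\{1,\dist(\nu,\Sigma)\}\qquad(\nu\in\R).
\]
b) Let $\gamma=i\tau$. Then one can take $\psi_0=2\re(\overline{Z}\ph_+)$, where
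\[
 Z=\Gamma(2i\tau)\,\frac{N-\nu+\kappa+i\tau}{\Gamma(1+i\tau-\nu)}
 \Big(\frac N{2g}\Big)^{i\tau},
\]
and $\arg Z$ increases strictly from a finite limit at $\nu=-\infty$ to $+\infty$.
\end{statement}

We now construct $\ph_a$ on $(0,R]$, for a complex spectral parameter $z$ with
$|z|\le2$. Write $\Phi_a(r)=\Phi(r/\eps)$, $\ell_a(r)=\ell(r/\eps)$, and
\[
 (K_aF)(r)=-\int_0^rT(r/\eps,t/\eps)JF(t)\,dt,\qquad
 U_a=\sum_{k=0}^\infty\big(K_a(z-\sigma_3)\big)^k,
\]
so that $D_aK_aF=F$. We call a family of positive weights $m_a$ \emph{admissible} if,
with some fixed $q<1$,
\[
 \|T(r/\eps,t/\eps)\|\,m_a(t)\le C(r/t)^q\,m_a(r)\qquad(0<t\le r\le R).
\]
By Lemmas 2.1 and 2.2 c), $\ell_a$ is always admissible, and $|\Phi_a|$ is admissible
in cases I and III. Admissibility is not affected by factors depending only on $a$.

\begin{statement}{Lemma 3.3}
If $m_a$ is admissible and $|h_a|\le m_a$, then $|U_ah_a-h_a|\le Crm_a$ on $(0,R]$.
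Suppose in addition that $\gamma\ge0$, that $h_a$ does not depend on $z$, and that for
each $r$ we have $h_a(r)\to r^\gamma e_+$ while $m_a(r)$ stays bounded. Then
$(U_ah_a)(r)\to\ph_+(r,z)$ for each $r$, uniformly in $z$.
\end{statement}

\begin{pf}
By induction, the $k$th term of the series is bounded by
$m_a(r)(Cr)^k/\prod_{i=1}^k(i-q)$. Since $T(r/\eps,t/\eps)\to(r/t)^A$, dominated
convergence shows that it tends to the $k$th term of the Frobenius series of $\ph_+$.
\end{pf}

In particular, $U_a\Phi_a$ is a non-trivial solution of $H_ay=zy$, holomorphic in $z$
and exponentially decaying at $0$. We take $\ph_a=U_a\Phi_a/n_a$ with a real constant
$n_a$, independent of $z$.

\begin{statement}{Proposition 3.4}
The following holds uniformly for $\lambda\in[-1,1]$.

\noindent a) In case I, with suitable $n_a$, we have $\ph_a(R)\to\ph_+(R)$ and
\[
 [\ph_+,\ph_a](R)=\begin{cases}
 a\int_0^R\ph_+^T\sigma_1\ph_+\,r^{-2}\,dr+o(a)&(\gamma>\frac12),\\[2pt]
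 (\Lambda_\gamma+o(1))\,\omega_\gamma&(\gamma\le\frac12).\end{cases}
\]
b) In case III, $\sin(\thet_a-\thet_*)=O(\omega_{1/2-\re\gamma})$.
\end{statement}

\begin{pf}
By \eqref{lagr},
\begin{equation}\label{wr1}
 [\ph_*,\ph_a](R)=a\int_0^R\ph_*^T\sigma_1\ph_a\,\frac{dr}{r^2},\qquad
 [\chi,\Phi_a](R)=a\int_0^R\chi^T\sigma_1\Phi_a\,\frac{dr}{r^2}.
\end{equation}
Lemma 3.3 gives $|n_a\ph_a-\Phi_a|\le Cr|\Phi_a|$, and therefore
\begin{equation}\label{wr2}
 n_a[\ph_*,\ph_a](R)=[\chi,\Phi_a](R)
 +O\Big(\eps\int_0^R|\chi|\,|\Phi_a|\,\frac{dr}r\Big).
\end{equation}

a) Let $n_a=B_+\eps^{-\gamma}$ if $\gamma>0$, and $n_a=L/\Gamma(-\kappa)$ if $\gamma=0$.
Then $\ph_a\to\ph_+$ pointwise by Lemmas 2.2 and 3.3. If $\gamma>0$, then $\ph_a$ and
$\Phi_a/n_a$ are bounded by $Cr^\gamma$. For $\gamma>\frac12$ the assertion thus follows
from \eqref{wr1} by dominated convergence. For $0<\gamma\le\frac12$, the remainder in
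\eqref{wr2}, divided by $n_a$, is $O(\eps)$. If $\gamma=\frac12$, then
\[
 \frac{[\chi,\Phi_a](R)}{n_a}
 =\frac a{B_+}\int_0^{R/\eps}e_+^T\sigma_1\Phi(\ro)\,\ro^{-3/2}\,d\ro
 \sim aL\,e_+^T\sigma_1e_+=\Lambda_{1/2}\,\eps L.
\]
If $0<\gamma<\frac12$, then by Lemma 2.2 b) and $[e_+,e_-]=-2\gamma/g$,
\[
 \frac{[\chi,\Phi_a](R)}{n_a}=-\frac{2\gamma B_-}{gB_+}\,\eps^{2\gamma}+O(\eps)
 =\Lambda_\gamma\eps^{2\gamma}+O(\eps).
\]
If $\gamma=0$, the right-hand side of \eqref{wr2} is $[e_+,\xi]+O(\eps L^2)$, and
$g[e_+,\xi]=(A\xi)_1=1/\Gamma(-\kappa)$.

b) Let $n_a=1$. At a small fixed radius, $|\ph_a|\asymp|\Phi_a|$ and
$|\ph_*|\asymp|\chi|$. Between this radius and $R$ all coefficients are uniformly
bounded. Hence $|\ph_a(R)|\asymp|\ph_*(R)|\asymp\eps^{\re\gamma}$. By Lemma 2.2 b),
$[\chi,\Phi_a](R)=O(\eps^{1+2\re\gamma})$. The remainder in \eqref{wr2} is at most
$C\eps\int_0^{R/\eps}\ro^{-1-\re\gamma}|\Phi|\,d\ro$, which is $O(\eps)$ if
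$\re\gamma>0$ and $O(\eps L)$ if $\re\gamma=0$. It remains to divide by
$\eps^{2\re\gamma}$.
\end{pf}

In case II the function $\Phi_a$ is no longer the main part of $U_a\Phi_a$ at $R$. The
next term of the series takes over, except near $z=\lambda^0=1/(2\kappa)$.

\begin{statement}{Proposition 3.5}
In case II let $\omega=\omega_{\gamma-1/2}$. With suitable $n_a$, uniformly for
$|z|\le2$,
\[
 \ph_a(R,z)=(z-\lambda^0)\big(\ph_+(R,z)+o(1)\big)+O(\omega),\qquad
 [\ph_+,\ph_a](R)=O(\omega).
\]
\end{statement}

\begin{pf}
We have $U_a\Phi_a=\Phi_a+U_ah$ with $h=K_a(z-\sigma_3)\Phi_a$. By \eqref{voc}, with
$\ro=r/\eps$,
\[
 h(r)=\eps\,\Phi(\ro)\int_0^\ro\Psi^T(z-\sigma_3)\Phi
 -\eps\,\Psi(\ro)\int_0^\ro\Phi^T(z-\sigma_3)\Phi.
\]
Let $I(\ro)=\int_0^\ro|\Phi|^2$. By \eqref{virial} and \eqref{prod},
\[
 h=(z-\lambda^0)h_1+h_2,\qquad h_1(r)=-\eps I(\ro)\Psi(\ro),\qquad
 |h_2|\le Cr|\Phi_a|.
\]
As $\ro\to\infty$, $I(\ro)$ has a positive limit if $\gamma>\frac12$, and is asymptotic
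to a positive multiple of $\log\ro$ if $\gamma=\frac12$. For $\ro\le1$ we have
$I\le C\ell^2$. We choose $n_a=-B'\eps^{1-\gamma}I(1/\eps)$. Then
$h_1/n_a\to r^\gamma e_+$ pointwise and $|h_1/n_a|\le C\eps^\gamma\ell_a$. By Lemma 3.3,
\[
 U_ah_1/n_a\to\ph_+,\qquad|U_ah_1/n_a|\le C\eps^\gamma\ell_a.
\]
Next, $U_ah_2-h_2=U_aK_a(z-\sigma_3)h_2$. Lemmas 2.1, 2.2 c) and 3.3 give
\[
 \frac{|U_ah_2-h_2|}{|n_a|}
 \le\frac{C\eps^\gamma\ell_a}{\eps I(1/\eps)}\int_0^R\frac{t\,dt}{(1+t/\eps)^{2\gamma}}
 \le C\omega\,\eps^\gamma\ell_a.
\]
Finally, $|\Phi_a+h_2|\le C|\Phi_a|$, $|\Phi_a(R)|\le C\eps^\gamma$ and
$\eps^\gamma/|n_a|\le C\omega$. This proves the first formula. It also shows that
$|\ph_a|\le C(|\Phi_a/n_a|+\eps^\gamma\ell_a)$. Inserting this bound in the first
identity \eqref{wr1}, we get
\[
 |[\ph_+,\ph_a](R)|\le\frac{C\eps^\gamma}{|n_a|}\int_0^\infty\ro^{\gamma-2}|\Phi|\,d\ro
 +C\eps^{2\gamma}\int_0^{R/\eps}\ro^{\gamma-2}\ell\,d\ro\le C(\omega+\omega_\gamma),
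\]
and $\omega_\gamma\le C\omega$.
\end{pf}

\begin{pf}[Proof of Theorem 1.1 a) and of the eigenvalue estimate in Theorem 1.2 c)]
Let $\omega$ be the asserted rate, and regard the angles as functions of $\nu$. By
\eqref{tail} and Proposition 3.4, their branches can be chosen so that
$|\Theta_a-\Theta_*|\le\delta:=C\omega$ on $\R$. For $k\in\Z$ the set
$I_k=\{\nu:|\Theta_*(\nu)-k\pi|\le\delta\}$ is an interval, and neither $\Theta_a$ nor
$\Theta_*$ takes the value $k\pi$ outside it. Suppose that $I_k$ is not empty. By Lemma
3.2 a), it lies within distance $C\delta$ of a single point of $\Sigma$ once $\delta$
is below a bound independent of $k$. So $I_k$ is compact, and
$\Theta_*-k\pi$ equals $-\delta$ and $\delta$ at its end-points. Thus $\Theta_a$ and
$\Theta_*$ both take the value $k\pi$ exactly once in $I_k$. This gives an
order-preserving bijection between the eigenvalues of $H_a$ and those of $H_*$ which
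changes $\nu$ by at most $C\omega$. The bound for $\lambda_j(a)-\lambda_j$ follows from
$d\lambda/d\nu=c^2/N^3$.
\end{pf}

\begin{pf}[Proof of Theorem 1.1 b)]
At $\lambda=\lambda_j(a)$ we have $\Theta_a(\lambda)=\Theta_*(\lambda_j)$, that is,
\[
 \Theta_*(\lambda)-\Theta_*(\lambda_j)
 =(\thet_a-\thet_*)(\lambda)-(\eta_a-\eta_0)(\lambda).
\]
By \eqref{mono}, $\partial_\lambda\Theta_*(\lambda_j)=|f_j(R)|^{-2}$. Normalise
$\psi_0$ and $\psi_a$ so that their values at $R$ tend to $f_j(R)$. Then
$\psi_0/r\to f_j/r$ in $L^2(R,\infty)$. The function $\psi_a/r$ converges pointwise and
is bounded in this space by Lemma 3.1, so it tends weakly to the same limit. Since
$f_j=b_j\ph_+(\cdot,\lambda_j)$, \eqref{tail} and Proposition 3.4 a) yield
\[
 \lambda_j(a)-\lambda_j=b_j^2\,[\ph_+,\ph_a](R)
 +a\int_R^\infty f_j^T\sigma_1f_j\,\frac{dr}{r^2}+o(\omega_\gamma).
\]
For $\gamma\le\frac12$ this is the assertion. For $\gamma>\frac12$ the right-hand side
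is $a\int_0^\infty f_j^T\sigma_1f_j\,r^{-2}\,dr+o(a)$, and the integral is given in
Lemma 5.1.
\end{pf}

\begin{pf}[Proof of Theorem 1.2 a)]
We have $\kappa\ge\frac32$ and $g<\kappa$. So $\lambda^0$ corresponds to
$\nu=g/\sqrt{4\kappa^2-1}<1$ and lies below $\lambda_1$. Choose a vector $e\in\R^2$ and
$\delta>0$ such that $[e,\ph_+(R,z)]\ne0$ for $|z-\lambda^0|\le\delta$, and such that
the points $\lambda_\pm=\lambda^0\pm\delta$ lie in $(-1,\lambda_1)$.

On $(-1,\lambda_-]$ and on $[\lambda_+,1)$, Proposition 3.5 gives
$\sin(\thet_a-\thet_*)=O(\omega)$. The proof of Theorem 1.1 a) applies to each of these
intervals. It shows that $H_a$ has no eigenvalue in the first, and that its eigenvalues
in the second correspond to $\lambda_1,\lambda_2,\dots$ with the asserted error.

By Proposition 3.5 and Rouch\'e's theorem, $[e,\ph_a(R,z)]$ has exactly one zero in
$|z-\lambda^0|\le\delta$, and this zero is real by symmetry. Thus on
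$[\lambda_-,\lambda_+]$ the decreasing angle $\thet_a$ passes the direction of $e$
(mod $\pi$) exactly once, while $\thet_*$ does not pass it. If we choose branches with
$\Theta_a(\lambda_-)=\Theta_*(\lambda_-)+o(1)$, it follows that
$\Theta_a(\lambda_+)=\Theta_*(\lambda_+)+\pi+o(1)$. As $\Theta_*$ avoids $\pi\Z$ on
$[\lambda_-,\lambda_+]$, the operator $H_a$ has exactly one eigenvalue $\lambda_0(a)$
there. At this eigenvalue, with unit vectors $\psi_a(R)=\psi_0(R)+o(1)$,
\[
 0=[\ph_a,\psi_a](R)=(\lambda_0(a)-\lambda^0)\big([\ph_+,\psi_0]+o(1)\big)+O(\omega).
\]
Since $[\ph_+,\psi_0]$ is bounded away from $0$ on $[\lambda_-,\lambda_+]$, we obtain
$\lambda_0(a)-\lambda^0=O(\omega)$.
\end{pf}

\begin{pf}[Proof of Theorem 1.3 b)]
We have $\Xi=\arg(B_+Z)$, so Lemma 3.2 b) gives the properties of $\Xi$. The real-linear
maps $\zeta\mapsto2\re(\zeta\ph_+(R,\lambda))$ from $\mathbb{C}$ to $\R^2$ are
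invertible, as $[\ph_+,\overline{\ph_+}]\ne0$, and they are continuous in
$\lambda\in[-1,1]$. Hence they distort angles by uniformly bounded factors. The
preimages of $\ph_*(R)$ and $\psi_0(R)$ are $B_+\eps^{-i\tau}$ and $\overline Z$. Let
$\zeta_1,\zeta_2$ be those of $\ph_a(R)$ and $\psi_a(R)$. By \eqref{tail} and
Proposition 3.4 b),
\[
 \arg\zeta_1-\arg\zeta_2=\Xi-\tau\log\eps+E_a\pmod\pi
\]
with a continuous function $E_a=O(\eps L)$. The eigenvalues are the points where the
right-hand side lies in $\pi\Z$. The maps induced on angles lift to monotone
homeomorphisms of $\R$, continuous in $\lambda$, which carry a shift by $\pi$ into a
shift by $\pm\pi$. So different eigenvalues give different multiples of $\pi$, just as
they do for $\Theta_a$.
\end{pf}

\section{The resolvents for $a\to0$}

For self-adjoint operators $H,H'$ let $Q(f,h)=\langle h,Hf\rangle-\langle H'h,f\rangle$.
Substituting $f=(H-i)^{-1}F$ and $h=(H'+i)^{-1}F'$, we see that
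\begin{equation}\label{dual}
 d(H,H')=\sup\{|Q(f,h)|:\ \|f\|_H\le1,\ \|h\|_{H'}\le1\},
\end{equation}
where $\|\cdot\|_H$ is the graph norm. For the pair $H_a,H_*$ we may restrict $f$ to the
core $C_0^\infty=C_0^\infty((0,\infty))^2$, and then
\begin{equation}\label{Q}
 Q(f,h)=a\int_0^\infty\overline h^{\,T}\sigma_1f\,\frac{dr}{r^2}.
\end{equation}
If $\gamma\ge\frac12$, we may also take $h\in C_0^\infty$. Up to a constant factor it is
enough to consider real $f$ and $h$.

\begin{statement}{Lemma 4.1}
Let $f$ be real and smooth on $(0,\eps]$, with $f(r)=o(r)$ as $r\to0$. Then
\[
 \eps\,\|r^{-2}f\|_{L^2(0,\eps)}
 \le C\big(\|D_af\|_{L^2(0,\eps)}+\eps^{-1/2}|f(\eps)|\big).
\]
\end{statement}

\begin{pf}
By scaling we may take $\eps=1$. With $F=D_{-1}f$ we have
$f'=(\ro^{-1}A+\ro^{-2}\sigma_3)f-JF$. Hence on a fixed interval $(0,\ro_0]$,
\[
 (\ro^{-2}f^T\sigma_3f)'\ge(2-C\ro)\ro^{-4}|f|^2-2\ro^{-2}|f||F|
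 \ge\tfrac12\ro^{-4}|f|^2-|F|^2.
\]
Integrate this, and note that $|f|\le C(|f(1)|+\|F\|)$ on $[\ro_0,1]$.
\end{pf}

\begin{statement}{Lemma 4.2 (Hardy inequalities)}
Let $f\in C_0^\infty$.

\noindent a) Let $a=0$, or let $c$ not be exceptional. If $\gamma>\frac12$, then
$\|f/r\|\le C\|D_af\|$. If $\gamma=\frac12$, then
$|f(r)|^2\le Cr\log(2/r)\,\|f\|_{H_a}^2$ for $r\le1$.

\noindent b) If $c$ is exceptional, $\gamma>\frac12$ and $a<0$, there is a number $b$
such that $\|(f-b\Phi_a)/r\|\le C\|D_af\|$.

\noindent c) For fixed $c$ and all sufficiently large $|\kappa|$, we have
$\|f/r\|\le C\|D_af\|$ for $a\le0$, with $C$ independent of $\kappa$.
\end{statement}

\begin{pf}
Let $F=D_af$. By scaling it suffices to consider $a=-1$ and $a=0$ in \eqref{kern} below
and in c).

a) For $a=-1$, \eqref{voc} gives
$f(r)=-\Phi(r)\int_r^\infty\Psi^TF-\Psi(r)\int_0^r\Phi^TF$. By \eqref{ell} and
\eqref{prod},
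\begin{equation}\label{kern}
 |f(r)|\le C\int_0^\infty\min\{r/t,\,t/r\}^\gamma\,|F(t)|\,dt.
\end{equation}
For $a=0$ the same bound follows using the solutions $r^{\pm\gamma}e_\pm$. If
$\gamma>\frac12$, the kernel $r^{-1}\min\{r/t,t/r\}^\gamma$ defines a bounded operator
in $L^2$, by Schur's test with the function $t^{-1/2}$. If $\gamma=\frac12$, cut $f$ off
smoothly between $1$ and $2$ and apply the Schwarz inequality to \eqref{kern}.

b) Now $\int_0^\infty\Phi^TF=0$. With $b=[f,\Psi](1)$ we have
\[
 (f-b\Phi)(r)=\Phi(r)\int_1^r\Psi^TF-\Psi(r)\int_0^r\Phi^TF.
\]
For $r\ge1$ replace $-\int_0^r$ by $\int_r^\infty$. Then Lemma 2.2 c), \eqref{ell} and
\eqref{prod} show that $|f-b\Phi|$ is bounded by the right-hand side of \eqref{kern}.

c) Put $f(r)=r^{1/2}y(t)$, $t=\log r$. Then $\|f/r\|=\|y\|$ and $\|F\|=\|\tilde F\|$,
with norms in $L^2(\R)^2$ on the right, where
\[
 \tilde F=(S+c+\tfrac12J)y,\qquad S=J\frac d{dt}+(\kappa+ae^{-t})\sigma_1.
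\]
If $a=0$ or $\kappa<0$, then $|\re\langle\sigma_1y,Sy\rangle|\ge|\kappa|\,\|y\|^2$, so
$\|\tilde F\|\ge(|\kappa|-g-\frac12)\|y\|$.

For $a=-1$ and $\kappa>1$ we use the factorisation employed in \cite{S}. The
off-diagonal entries of $S$ are $M_\kappa=\frac d{dt}+\kappa-e^{-t}$ and its adjoint,
and $M_\kappa M_\kappa^*=M_{\kappa-1}^*M_{\kappa-1}+2\kappa-1$. Hence the kernel of $S$
is spanned by a unit vector $y_0$ proportional to $(\exp(-\kappa t-e^{-t}),0)^T$, and
$|S|\ge\sqrt{2\kappa-1}$ on its orthogonal complement. Write $y=by_0+y^\perp$. Since
$\langle y_0,Jy_0\rangle=0$,
\[
 g|b|\le\|\tilde F\|+\tfrac12\|y^\perp\|,\qquad
 \sqrt{2\kappa-1}\,\|y^\perp\|\le\|\tilde F\|+(g+\tfrac12)\|y\|.
\]
For large $\kappa$ these inequalities give $\|y\|\le C\|\tilde F\|$.
\end{pf}

\begin{statement}{Proposition 4.3}
Let $\re\gamma<\frac12$, and put $\hat\Phi=\Phi_a/|\Phi_a(1)|$,
$\hat\chi=\chi/|\chi(1)|$. Then
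\[
 d(H_a,H_*)\le C\Big(|[\hat\chi,\hat\Phi](1)|
 +\eps^{1/2}\big(|\hat\Phi(\eps)|+|\hat\chi(\eps)|\big)+\eps L\Big).
\]
\end{statement}

\begin{pf}
Fix $q\in(\re\gamma,\frac12)$. For $t\le r$ we have $\|(r/t)^{\pm A}\|\le C(r/t)^q$, and
the same bound holds for $T(r/\eps,t/\eps)$ if $t\ge\eps$. Let $f\in C_0^\infty$ and
$h\in D(H_*)$ be real, with graph norms at most $1$.

The function $h_1(r)=-\int_0^r(r/t)^AJ(D_0h)(t)\,dt$ satisfies $|h_1|\le Cr^{1/2}$, and
$D_0(h-h_1)=0$. By the boundary condition, $h=b'\hat\chi+h_1$. Similarly, write
$f=b\hat\Phi+f_1$ with $f_1(\eps)$ orthogonal to $\Phi(1)$. Since
$[\Phi_a,f](\eps)=-\int_0^\eps\Phi_a^TD_af$, we have $|f_1(\eps)|\le C\eps^{1/2}$. Lemma
4.1 and variation of constants starting at $\eps$ then give
\[
 \eps\,\|r^{-2}f_1\|_{L^2(0,\eps)}\le C,\qquad|f_1(r)|\le Cr^{1/2}\quad(\eps\le r\le1).
\]
Taking norms in $L^2(\frac12,1)$ we find $|b|,|b'|\le C$.

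We insert these decompositions in \eqref{Q}. The interval $(1,\infty)$ contributes
$O(\eps)$. On $(0,1)$, the product of $b'\hat\chi$ and $b\hat\Phi$ contributes
$bb'[\hat\chi,\hat\Phi](1)$, by \eqref{lagr}. The remaining terms are bounded by a
constant times
\[
 \|h\|_{L^2(0,\eps)}+\eps\int_0^1|\hat\Phi|\,r^{-3/2}\,dr
 +\eps\int_\eps^1\big(|\hat\chi|+r^{1/2}\big)\,r^{-3/2}\,dr.
\]
For $r\ge\eps$, the functions $|\hat\Phi|$ and $|\hat\chi|$ are at most $C(r/\eps)^q$
times their values at $\eps$. For $r\le\eps$ we have
$|\hat\chi(r)|\le C(\eps/r)^q|\hat\chi(\eps)|$ and
$|\hat\Phi(r)|\le C\ell_a(r)|\hat\Phi(\eps)|$. The assertion follows.
\end{pf}

\begin{pf}[Proof of Theorem 1.1 c)]
Let $f,h$ have graph norms at most $1$. If $\gamma>\frac12$, then
$|Q|\le\eps\|f/r\|\,\|h/r\|\le C\eps$ by Lemma 4.2 a). The lower bound is obtained with
fixed $f,h\in C_0^\infty$.

Let $\gamma=\frac12$. By Lemma 4.2 a), the interval $(\eps,\infty)$ contributes
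$O(\eps L^2)$ to \eqref{Q}. By Lemma 4.1, the interval $(0,\eps)$ contributes at most
$CL^{1/2}\|h\|_{L^2(0,\eps)}\le C\eps L$. For the lower bound take
$f=h=r^{1/2}\zeta(\log r/\log\eps)\,e_+$, with a real function
$0\ne\zeta\in C_0^\infty((0,\frac12))$. Both graph norms are $O(L^{-1/2})$, while
$|Q|\asymp\eps L$.

Let $\gamma<\frac12$. Lemma 2.2 b) gives $[\hat\chi,\hat\Phi](1)=O(\omega_\gamma)$ and
$|\hat\Phi(\eps)|+|\hat\chi(\eps)|=O(\eps^\gamma)$, so Proposition 4.3 yields the upper
bound. As $(H_0-i)^{-1}$ is normal, the point $(\lambda_j(a)-i)^{-1}$ lies within
$d(H_a,H_0)$ of its spectrum. The lower bound therefore follows from part b), because
$\Lambda_\gamma\ne0$ if $\kappa+\gamma\notin\N$.
\end{pf}

\begin{pf}[Proof of Theorem 1.3 a) and of the resolvent estimate in Theorem 1.2 c)]
In case III, $[\hat\chi,\hat\Phi](1)=O(\eps)$ and
$|\hat\Phi(\eps)|\asymp|\hat\chi(\eps)|\asymp\eps^{-\re\gamma}$. So
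$d(H_a,H_*)=O(\eps^{1/2-\re\gamma})$ by Proposition 4.3. Conversely, let $h$ be
$\eps^{-\re\gamma}\chi$, cut off smoothly between $1$ and $2$, and let
$f=\eps^{1/2}\zeta(r/\eps)$ with $\zeta\in C_0^\infty$. The graph norms are bounded, and
for small $\eps$
\[
 Q(f,h)=-\eps^{1/2-\re\gamma}\int_0^\infty(\ro^A\xi)^T\sigma_1\zeta(\ro)\,\ro^{-2}\,d\ro.
\]
The integral is non-zero for suitable $\zeta$. Finally, if $\gamma=i\tau$, the line
spanned by $\xi_a=\frac12\xi_*$ is periodic in $\log\eps$ with period $\pi/\tau$, and it
takes every direction.
\end{pf}

\begin{pf}[Proof of Theorem 1.2 b)]
Let $u_a=\Phi_a/\|\Phi_a\|$. Then $\eps\|u_a/r\|$ is constant, and
$\delta:=\eps+\|\min\{r,1\}\,u_a\|$ tends to $0$. For every $y$,
\begin{equation}\label{small}
 \int_0^\infty|u_a|\,|y|\,(1+\eps/r)\,dr\le\delta\,(\|y\|+\|y/r\|).
\end{equation}
Let $f\in C_0^\infty$ be such that $F=(H_a+s\eps/r-i)f$ has norm at most $1$; these $F$
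are dense in the unit ball. Then $\|f\|\le1$. By Lemma 4.2 b), $f=bu_a+f_1$ with
$\|f_1/r\|\le C\|D_af\|$. The equation for $f$, and \eqref{small} applied to
$b=\langle u_a,f\rangle-\langle u_a,f_1\rangle$, give
\[
 \|D_af\|\le C(1+|b|+\eps\|D_af\|),\qquad|b|\le1+C\delta(1+|b|+\|D_af\|).
\]
So $b$, $\|f_1\|$ and $\|f_1/r\|$ are uniformly bounded for small $\eps$.

Take the scalar product of $F$ with $u_a$. Since $\langle u_a,D_af\rangle=0$, Lemma 2.3
and \eqref{small} yield $\langle u_a,F\rangle=(\lambda^s-i)b+O(\delta)$. Next write
\[
 F=(H_0-i)f_1+\Big(\frac a{r^2}\sigma_1+\frac{s\eps}r\Big)f_1
 +b\Big(\sigma_3+\frac{s\eps}r-i\Big)u_a,
\]
and take the scalar product with $h\in C_0^\infty$, $\|h\|_{H_0}\le1$. By Lemma 4.2 a),
$\|h/r\|\le C$, and so
$\langle h,F\rangle=\langle(H_0+i)h,f_1\rangle+O(\delta)$. Thus
$f_1=(H_0-i)^{-1}F+O(\delta)$ in norm. Together these two relations prove the assertion
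for $w(x)=(x-i)^{-1}$.

By \eqref{small} we also have $\|(H_0\pm i)^{-1}P_a\|\le C\delta$, and hence
$\|w(H_0)P_a\|\to0$ for every continuous $w$ vanishing at infinity. The functions $w$
for which the assertion holds therefore form a closed $*$-algebra, and the
Stone--Weierstrass theorem completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem 1.4]
First let $V=c/|x|$, $|c|\le1$. Then $d(\HH_\mu,\HH_0)=\sup_\kappa d(H_a,H_0)$ with
$a=\mu c$. For $|\kappa|\ge2$ we have $\kappa^2-c^2>\frac14$, and $c$ is not exceptional.
By Lemma 4.2 a), c) and \eqref{Q}, these terms are $O(\mu)$ uniformly in $\kappa$. The
terms with $\kappa=\pm1$ have the exact order $\Omega_\gamma$ by Theorem 1.1 c), except
when $\kappa=1$ and $c=-1$. In that case Theorem 1.2 c) gives the smaller order
$\mu^{1/2}$. Hence $d(\HH_\mu,\HH_0)\asymp\Omega_\gamma$.

In general, choose real $\zeta_1,\dots,\zeta_n\in C_0^\infty(\R^3)$ with disjoint
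supports, such that $\zeta_k=1$ near $x_k$ and $(1-\zeta_k^2)^{1/2}$ is real and smooth.
Put $\zeta_0=(1-\sum_{k\ge1}\zeta_k^2)^{1/2}$. Let $\HH_\mu^k$ be the operator with
potential $c_k/|x-x_k|$, and $\HH_\mu^0$ the free Dirac operator. On the support of
$\zeta_k$, the expressions $\HH_\mu$ and $\HH_\mu^k$ differ by $V_k+\mu\tilde V_k$, with
bounded Hermitian matrix functions $V_k,\tilde V_k$. The domain of $\HH_\mu$ consists of
the $f$ with $\zeta_kf\in D(\HH_\mu^k)$ for all $k$. For $\mu=0$ and $\max|c_k|\le1$,
this is the meaning of ``distinguished at each nucleus''. The commutators with the
$\zeta_k$ are bounded. So $f\in D(\HH_\mu^*)$ implies
$\zeta_kf\in D((\HH_\mu^k)^*)$, and $\HH_\mu$ is self-adjoint. Moreover, multiplication
by $\zeta_k$ maps each of $D(\HH_\mu)$, $D(\HH_\mu^k)$ boundedly into the other,
uniformly in $\mu\le1$.

Since $\sum_{k\ge0}\zeta_k\nabla\zeta_k=0$, the form $Q$ of the pair
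$\HH_\mu,\HH_{\mu'}$ satisfies $Q(f,h)=\sum_{k\ge0}Q(\zeta_kf,\zeta_kh)$. The same holds
for the pair $\HH^k_\mu,\HH^k_{\mu'}$ with the partition $\zeta_k$,
$(1-\zeta_k^2)^{1/2}$. By \eqref{dual} we conclude that
\begin{equation}\label{loc}
 d(\HH_\mu,\HH_{\mu'})+|\mu-\mu'|\asymp\max_kd(\HH_\mu^k,\HH_{\mu'}^k)+|\mu-\mu'|.
\end{equation}
If $\max|c_k|\le1$, take $\mu'=0$. As fixed test functions show that
$d(\HH_\mu,\HH_0)\ge\mu/C$, we obtain the asserted order. If some $|c_k|>1$, then
Theorem 1.3 a) with $\kappa=-1$ shows that $\HH_\mu^k$ is not a Cauchy family for $d$ as
$\mu\to0$. By \eqref{loc}, neither is $\HH_\mu$.
\end{pf}

\section{Appendix}

We collect here the facts on the solutions at $\infty$ which were used in Section~3.

\begin{pf}[Proof of Lemma 3.1]
Write $\psi_a=(u,v)^T$, $w=\kappa/r+a/r^2$ and $V_\pm=\lambda\pm1+g/r$. Then
$u'=-wu+V_+v$ and $v'=wv-V_-u$, so
\[
 (V_+v^2+V_-u^2-2wuv)'=-gr^{-2}|\psi_a|^2-2w'uv.
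\]
If $\lambda\ge0$, then $V_+\ge1$ and $(w'u^2/V_+)'=2w'uv+O(r^{-3})u^2$. If $\lambda<0$
and $r\ge2g$, then $V_-\le-\frac12$ and $(-w'v^2/V_-)'=2w'uv+O(r^{-3})v^2$. Both
estimates are uniform in $a$ and $\lambda$. Adding the appropriate term, we obtain a
function $E$ such that, for a sufficiently large fixed $R$,
\[
 |E|\le C|\psi_a|^2,\qquad E'\le-\tfrac12gr^{-2}|\psi_a|^2\qquad(r\ge R).
\]
As $\psi_a$ is square integrable, $E\to0$ along a sequence $r\to\infty$. Integration
gives the assertion.
\end{pf}

\begin{pf}[Proof of Lemma 3.2]
We start from the classical solution of the Coulomb-Dirac system. With $x=2gr/N$, the
relations \eqref{rec} and $\nu^2-\gamma^2=N^2-\kappa^2$ show that we can take
\[
 \psi_0=\begin{pmatrix}(N+\kappa)Y_{\nu-1}(x)+Y_\nu(x)\\[2pt]
 \sqrt{\frac{1-\lambda}{1+\lambda}}\,\big((N+\kappa)Y_{\nu-1}(x)-Y_\nu(x)\big)
 \end{pmatrix}.
\]
For fixed $g$, $\nu$ and $r$ this is an entire function of $\kappa$. Set
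\[
 G_\pm(\nu)=\frac{N-\nu+\kappa\pm\gamma}{\Gamma(1\pm\gamma-\nu)}
 \Big(\frac N{2g}\Big)^{\pm\gamma}.
\]
If $2\gamma\notin\Z$, then \eqref{conn} and $[\ph_+,\ph_-]=-2\gamma/g$ give
\begin{equation}\label{psi}
 \psi_0=\Gamma(2\gamma)G_+\ph_-+\Gamma(-2\gamma)G_-\ph_+,\qquad
 [\ph_\pm,\psi_0]=-\frac{\Gamma(1\pm2\gamma)}g\,G_\pm.
\end{equation}
By continuity, the formula for $[\ph_+,\psi_0]$ holds for all $\gamma\ge0$.

Let $M(\nu)=\Gamma(\nu)$ for $\nu\ge1$, $M(\nu)=1/\Gamma(-\nu)$ for $\nu\le-1$, and
$M=1$ in between. We use the reflection formula and $\Gamma(t+s)/\Gamma(t)\sim t^s$
$(t\to\infty)$. They show that, locally uniformly in complex $\kappa$ and $\gamma$,
\begin{equation}\label{Gas}
 \frac{G_\pm(\nu)}{M(\nu)}=(2g)^{\mp\gamma}\times\begin{cases}
 \pi^{-1}(\kappa\pm\gamma+o(1))\sin\pi(\nu\mp\gamma)&(\nu\to+\infty),\\
 2+o(1)&(\nu\to-\infty).\end{cases}
\end{equation}
By \eqref{psi}, $\psi_0(R)/M(\nu)$ is therefore bounded for $\nu\in\R$, uniformly for
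$\kappa$ in any compact subset of $\mathbb{C}$ on which $2\gamma\notin\Z$. The excluded
values of $\kappa$ are isolated. The maximum principle, applied on a small circle about
each of them, shows that $|\psi_0(R)|\le CM(\nu)$ holds at these values too.

a) It follows that $|\sin\Theta_*|\ge C^{-1}|G_\pm|/M$, where the sign is that for which
$\ph_*$ is a multiple of $\ph_\pm$. By \eqref{psi}, $\Sigma$ is the set of zeros of
$G_\pm$. The function $N-\nu$ decreases from $\infty$ to $0$ with non-zero derivative.
So the numerator of $G_\pm$ has no zero if $\kappa>0$, and that of $G_+$ has the single
simple zero $\nu=\gamma$ if $\kappa<0$. Hence $\Sigma$ is as stated and all zeros are
simple. Since $\kappa\pm\gamma\ne0$, the lower bound follows from \eqref{Gas}.

b) Here $\ph_-=\overline{\ph_+}$, and the representation is \eqref{psi} with
$Z=\Gamma(2i\tau)G_+$. Integrating $[\psi_0,\partial_\lambda\psi_0]'=-|\psi_0|^2$ over
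$(0,\infty)$ gives
\[
 \frac{4\tau}g\,|Z|^2\,\partial_\lambda\arg Z=\|\psi_0\|^2>0.
\]
The behaviour of $\arg Z$ at $\pm\infty$ is read off from \eqref{Gas}.
\end{pf}

The last lemma is known from the theory of hyperfine structure. We recall its derivation
from virial relations (cf.\ \cite{Sh}), which does not require $\kappa$ to be an integer.

\begin{statement}{Lemma 5.1}
Let $\gamma>\frac12$, and let $f$ be a real normalised eigenfunction of $H_0$ with
eigenvalue $\lambda\in(-1,1)$. Then
\[
 \int_0^\infty f^T\sigma_1f\,\frac{dr}{r^2}
 =\frac{2(2\kappa\lambda-1)(1-\lambda^2)^{3/2}}{\gamma(4\gamma^2-1)}.
\]
\end{statement}

\begin{pf}
Let $x_s,y_s,z_s$ be the integrals of $r^s|f|^2$, $r^sf^T\sigma_3f$ and
$r^sf^T\sigma_1f$. For $s=0,-1$, the differential equation and integration by parts give
\begin{gather*}
 sx_{s-1}=2\kappa y_{s-1}-2z_s,\qquad
 sy_{s-1}=2\kappa x_{s-1}-2\lambda z_s-2gz_{s-1},\\
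 sz_{s-1}=2\lambda y_s+2gy_{s-1}-2x_s.
\end{gather*}
The first two relations with $s=0$ yield $\kappa(x_{-1}-\lambda y_{-1})=gz_{-1}$.
Eliminating $x_{-2}$ and $y_{-2}$ from the relations with $s=-1$, we then find
$\kappa(4\gamma^2-1)z_{-2}=2g(2\kappa\lambda-1)z_{-1}$. By Lemma 4.2 a), $1/r$ is
$H_0$-bounded, so first-order perturbation theory and Sommerfeld's formula give
$z_{-1}=\partial\lambda/\partial\kappa=\kappa(1-\lambda^2)^{3/2}/(g\gamma)$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AGHH}
Albeverio S, Gesztesy F, H{\o}egh-Krohn R, Holden H:
\textit{Solvable models in quantum mechanics.} (Springer, New York 1988)

\bibitem{A}
Almeida CAS:
Critical charges and zero-energy level crossings of the Coulomb--Dirac problem with an
anomalous magnetic moment. arXiv:2612.25807

\bibitem{AA}
Almeida CAS, Auto-Neto J:
Influence of the electron's anomalous magnetic dipole moment on high-atomic-number
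atoms. arXiv:2606.15995

\bibitem{B1}
Behncke H:
The Dirac equation with an anomalous magnetic moment.
Math. Z. \textbf{174} (1980), 213--225

\bibitem{B2}
Behncke H:
Spectral properties of the Dirac equation with anomalous magnetic moment.
J. Math. Phys. \textbf{26} (1985), 2556--2559

\bibitem{DR}
Derezi\'nski J, Ruba B:
Holomorphic family of Dirac-Coulomb Hamiltonians in arbitrary dimension.
arXiv:2107.03785

\bibitem{GST}
Gesztesy F, Simon B, Thaller B:
On the self-adjointness of Dirac operators with anomalous magnetic moment.
Proc. AMS \textbf{94} (1985), 115--118

\bibitem{KS}
Kalf H, Schmidt KM:
Spectral stability of the Coulomb-Dirac Hamiltonian with anomalous magnetic moment.
J. Differential Equations \textbf{205} (2004), 408--423

\bibitem{L}
Ling E:
Hidden zero-energy pairings in the Dirac--Coulomb problem with anomalous magnetic
moment. arXiv:2612.12234

\bibitem{O}
Olver FWJ, Lozier DW, Boisvert RF, Clark CW (eds.):
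\textit{NIST handbook of mathematical functions.}
(Cambridge University Press, Cambridge 2010)

\bibitem{P}
Pauli W:
Relativistic field theories of elementary particles.
Rev. Mod. Phys. \textbf{13} (1941), 203--232

\bibitem{S}
Schmidt KM:
Exceptional coupling constants for the Coulomb-Dirac operator with anomalous magnetic
moment. J. Comput. Appl. Math. \textbf{194} (2006) no. 1; arXiv:math/0407457

\bibitem{Sh}
Shabaev VM:
Generalizations of the virial relations for the Dirac equation in a central field and
their applications to the Coulomb field. J. Phys. B \textbf{24} (1991), 4479--4488

\bibitem{Th}
Thaller B:
\textit{The Dirac equation.} (Springer, Berlin 1992)

\bibitem{W}
Weidmann J:
\textit{Spectral theory of ordinary differential operators.}
Lect. Notes in Math. \textbf{1258} (Springer, Berlin 1987)

\end{thebibliography}
\end{document}
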